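\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gmaj}{G^{\mathsf{maj}}}
\newcommand{\Gdis}{G^{\mathsf{dis}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\title{Efficiently labeling graphs after sublinearly many random flips\\ via degree profiles}
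\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smoothed complexity of graph isomorphism. Anastos, Kwan and Moore (2025) showed that any $n$-vertex graph can, with high probability, be canonically labeled in polynomial time after each adjacency is flipped with probability $p\in[100/n,1/2]$. Building on the analysis of degree profiles with cyclic bins by Ding, Fei and Wang (2023), we obtain a canonical labeling in expected polynomial time as long as $np\geq\exp(-\log^{c}n)$, for an absolute constant $c>0$. In particular, $o(n)$ random flips suffice. Reaching $np=n^{-c}$ would give a randomized polynomial-time isomorphism test for all graphs.
\end{abstract}

\section{Introduction}

This paper asks how little randomness a graph needs to contain for its isomorphism problem to be easy. We work in the following model, which requires only that no adjacency be too close to deterministic.

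\begin{definition}\label{def:model}
Let $0<\eps\leq1$. A random graph $G$ on the vertex set $[n]$ is \emph{$\eps$-smoothed} if it has the following two properties.
\begin{itemize}[itemsep=0pt]
\item (Independence). The edge indicators $G_{xy}$, for $1\leq x<y\leq n$, are independent.
\item (Minimal noise). The probabilities $p_{xy}=\PP[G_{xy}=1]$ lie in $[\eps/n,\,1-\eps/n]$.
\end{itemize}
\end{definition}

The numbers $p_{xy}$ are otherwise arbitrary, and $\eps$ may depend on $n$. The first of the next two examples is our main interest.

\begin{example}[Randomly perturbed graphs]\label{eg:perturbed}
Take any graph $G^0$ on $[n]$ and flip each adjacency independently with probability $p\in(0,1/2]$. The result is the symmetric difference $G^0\triangle R$ with $R\sim\mathbb G(n,p)$, and it is $\eps$-smoothed for $\eps=\min\{np,1\}$. This is the discrete smoothing model of Spielman and Teng \cite{ST03}. When $np=o(1)$, almost all vertices of $G^0$ keep their neighborhoods.
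\end{example}

\begin{example}[Inhomogeneous random graphs]
A stochastic block model with any number of blocks, or a Chung--Lu graph, is $\eps$-smoothed whenever its edge probabilities lie in $[\eps/n,1-\eps/n]$. Dense and very sparse parts may coexist.
\end{example}

A \emph{canonical form} assigns to each graph an isomorphic copy of it, in such a way that isomorphic graphs receive identical copies. The relabeling that produces this copy is a \emph{canonical labeling}. Our main result is as follows.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is deterministic and computes a canonical form of every graph. There are absolute constants $c_1$ and $\kappa\geq1$ such that its expected running time on an $\eps$-smoothed graph with $n\geq16$ vertices is at most
\begin{equation}\label{eq:main}
n^{c_1}\exp\Big(c_1\big((\log\log n)^2\log(1/\eps)\big)^{\kappa}\Big).
\end{equation}
In particular, the expected running time is polynomial in $n$ whenever
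\[
\eps\geq\exp\left(-\frac{(\log n)^{1/\kappa}}{(\log\log n)^2}\right).
\]
\end{theorem}

Here $\kappa$ is any exponent for which the worst-case string problems of Theorem~\ref{thm:babai} can be solved; Babai \cite{Bab16,Bab19} proved that such an exponent exists. By considering separately whether $\log(1/\eps)$ is above or below $(\log\log n)^{2\kappa}$, one sees that \eqref{eq:main} is at most $n^{O(1)}\exp(O(\log^{\kappa+1}(1/\eps)))$. Thus after about $m\leq n$ random flips, the superpolynomial part of the cost is quasipolynomial in $n/m$ rather than in $n$.

There is a converse. Labeling $\eps$-smoothed graphs is at least as hard as worst-case isomorphism testing on $1/(2\eps)$ vertices (Proposition~\ref{prop:padding}). So a polynomial bound at $\eps=\exp(-\log^{\gamma}n)$ gives a Las Vegas test for all $s$-vertex graphs in time $\exp(O(\log^{1/\gamma}s))$, and a polynomial bound at $\eps=n^{-c}$ puts graph isomorphism in $\mathsf{ZPP}$.

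\begin{remark}
The algorithm is not given $\eps$, the probabilities $p_{xy}$ or the graph $G^0$. The bound \eqref{eq:main} also applies to testing $G$ for isomorphism with any other graph, even one chosen after $G$ is seen; see Remark~\ref{rem:test}.
\end{remark}

\subsection{Backgrounds and related works}

In the worst case, Babai \cite{Bab16} solved graph and string isomorphism in quasipolynomial time (see also \cite{HBD17}), and he later extended this to canonical forms \cite{Bab19}. A recent preprint \cite{HJ26} gives an $n^{O(\log n)}$ isomorphism test for graphs. No polynomial-time algorithm is known. Random graphs are much easier: Babai, Erd\H{o}s and Selkow \cite{BES80} labeled $\mathbb G(n,1/2)$ using degrees alone. Through \cite{BK79,Bol82,CP08,LM17,AKM25,VZ25}, polynomial-time labeling of $\mathbb G(n,p)$ is now known for every $p$. Random regular graphs are treated in \cite{IMMPTZ26}.

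Smoothed analysis \cite{ST04} lies between these two settings. It was brought to graph isomorphism by Gaudio, R\'acz and Sridhar \cite{GRS25}, who treated Example~\ref{eg:perturbed} when $np=\omega(\log^2n)$ and all $2$-neighborhoods of $G^0$ have size $n^{1-\Omega(1)}$. The strongest previous result that we know is due to Anastos, Kwan and Moore \cite{AKM25}. For arbitrary $G^0$, they showed that color refinement separates all vertices with high probability when $np\geq(1+\Omega(1))\log n$, and that a more elaborate combinatorial algorithm succeeds with high probability when $np\geq100$. They also observed that any algorithm for $np=o(1)$ would yield a subexponential worst-case algorithm, and that all known algorithms of that kind use group theory. These results leave open whether polynomial time is achievable when $np$ is a small constant or tends to zero.

Theorem~\ref{thm:main} shows that it is. It also replaces success with high probability by a bound on the expected time of an algorithm that is always correct. In line with the observation of \cite{AKM25}, our algorithm uses group theory, and we make no claim that it is practical. We also do not determine the largest $\gamma$ for which $\eps=\exp(-\log^\gamma n)$ is tractable. Every $\gamma<1/\kappa$ is, while any $\gamma>1/2$ would give a Las Vegas test faster than that of \cite{HJ26}.

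\subsection{Comparison with earlier degree profile and smoothed analyses}

The algorithm runs color refinement and then complements every dense block between two color classes. The resulting graph is the \emph{disparity graph}, a notion that we take from \cite{AKM25}. Most of our work goes into a structure theorem (Theorem~\ref{thm:structure}): every vertex lies in a small color class or in a small component of the disparity graph. Standard group-theoretic methods then finish the job. We describe the main choices in the proof and where they come from.

\underline{Cyclic bins.} The degree profile of a vertex is the histogram of the degrees of its neighbors. It was used for labeling in \cite{CP08} and for graph matching in \cite{DMWX21}. To handle arbitrary unknown edge probabilities, Ding, Fei and Wang \cite{DFW23} wrapped the bins of the histogram around a circle, so that a degree has a fair chance of landing in each bin whatever its mean is. This idea is our starting point. Since isomorphic graphs have exactly equal degrees, we can omit their variance-stabilizing transformation and take the bins to be residue classes modulo $q$. Profiles of degrees modulo a constant already appear in \cite{GRS25}, and counting modulo $4$ appears in \cite{BK79}. We take $q$ of order $\log\log n$. Then a configuration of $O(q^2)$ flips can give a vertex any one of $2^{\Omega(q)}$ profiles, which is enough for a union bound over pairs of vertices.

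\underline{Conditioning.} In a dense graph, one flip may alter the profiles of most vertices. As in the true pair analysis of \cite{DFW23}, we condition in two rounds and leave a symmetry unrevealed. We reveal which vertices are joined by a flip to a pair $\{x,x'\}$, but not which of $x,x'$ each of them is joined to. This fixes all degrees and leaves the relevant profiles independent.

\underline{Dealing with the lack of expansion.} To separate two vertices, \cite{AKM25} follow the difference between their walk counts and use the expansion of $R$ to spread it over $n^{1-o(1)}$ vertices. For $np$ bounded below $1$, the graph $R$ has only small components and gives no such expansion. We also follow differences of walks, but our profile estimate applies to much smaller supports. When the support grows too slowly even for that estimate, it grows for many steps, and we collect one constraint on the degrees at each step.

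\underline{Small classes instead of small components.} For $np\geq100$, the algorithm of \cite{AKM25} breaks the disparity graph into tiny components. For small constant $np$ this is impossible, because local automorphisms survive throughout a component of linear size (Proposition~\ref{prop:giant}). We show instead that large components meet only small color classes.

\subsection{Notations}

Logarithms are natural unless a base is shown, and implicit constants are absolute. We identify a graph with its adjacency matrix. Neighborhoods $N(x)$ and degrees $\deg(x)$ refer to $G$. We write $e_x$ for a standard basis vector of $\mathbb R^n$, $\one_Q$ for the indicator vector of a set $Q$, and $\one_Qf$ for the coordinatewise product. Unordered vertex pairs index the entries of $R$, and \emph{revealing the row of $x$} means revealing $R_{xy}$ for all $y$.

\section{Algorithm for Canonical Labeling}

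\subsection{The Disparity Graph}

Color refinement starts with a single color class and repeatedly splits classes according to the number of neighbors that a vertex has in each class. It runs in polynomial time, and the final colors can be numbered in an isomorphism-invariant way (see \cite{BBG17}). By a \emph{class} we mean a class of the final coloring of $G$, and we write $x\equiv y$ when $x$ and $y$ are in the same class. The partition into classes is \emph{equitable}: for any classes $C,C'$, all vertices of $C$ have equally many neighbors in $C'$.

For classes $C,C'$, possibly equal, let $\beta(C,C')$ be the average of the entries of $G$ over $C\times C'$. Define symmetric matrices by
\[
\Gmaj_{xy}=\one\{\beta(C,C')>1/2\}\quad(x\in C,\ y\in C'),\qquad \Gdis=G-\Gmaj .
\]
The \emph{disparity graph} $D$ joins distinct vertices $x,y$ when $\Gdis_{xy}\neq0$. Unless stated otherwise, distances $d(x,y)\in\{0,1,\dots,\infty\}$, geodesics and components refer to $D$. The partition into classes is equitable for $D$ as well.

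\begin{definition}
A vector $f\in\mathbb R^n$ is \emph{balanced} if $\sum_{x\in C}f(x)=0$ for every class $C$.
\end{definition}

For example, $e_z-e_{z'}$ is balanced if $z\equiv z'$. We record three elementary facts. The last is a form of the known principle that near twins give bounded degree after complementing blocks; compare \cite{GHOLR16}.

\begin{proposition}\label{prop:basic}
The following hold for every graph $G$.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item If $f$ is balanced, then $Gf$ is balanced and $Gf=\Gdis f$.
\item If one vertex of a class $C$ is within distance $j$ of a class $C'$, then so is every vertex of $C$.
\item If $|N(x)\triangle N(x')|\leq\Delta$ whenever $x\equiv x'$, then each row of $\Gdis$ has at most $\Delta$ nonzero entries.
\end{enumerate}
\end{proposition}

\begin{proof}
The vector $G\one_C$ is constant on classes, so $\langle Gf,\one_C\rangle=\langle f,G\one_C\rangle=0$. The rows of $\Gmaj$ are constant on classes, so $\Gmaj f=0$. This proves (1). For (2), equitability allows a walk in $D$ from one vertex of $C$ to be copied, class by class, from any other vertex of $C$.

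For (3), let $x,x'$ be independent uniform vertices of a class $C$. A vertex of $C'$ has exactly $\beta(C,C')|C|$ neighbors in $C$. Hence
\[
\Delta\geq\E|N(x)\triangle N(x')|=\sum_{C'}2\beta(C,C')(1-\beta(C,C'))|C'|\geq\sum_{C'}\min\{\beta(C,C'),1-\beta(C,C')\}|C'|.
\]
The last sum is the number of nonzero entries in any row of $\Gdis$ indexed by a vertex of $C$.
\end{proof}

\subsection{The Algorithm}

\begin{algorithm}[H]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\caption{Canonical Labeling}\label{alg:main}
\Input{A graph $G$ on $[n]$}
\Output{A canonical form of $G$}
Run color refinement on $G$ and compute the disparity graph $D$\;
\For{each component of $D$}{
Compute its canonical form as a vertex-colored graph, using Lemma~\ref{lem:classes}\;
}
Sort these forms lexicographically and concatenate the corresponding labelings\;
Output $G$ with the resulting labeling\;
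\end{algorithm}

\medskip
The labeled, colored copy of $D$ obtained in line 4 depends only on the isomorphism type of $G$. So does the table that gives the value of $\Gmaj$ on each pair of colors. Together they determine the output, which is therefore a canonical form.

\subsection{Time Complexity}

We use Babai's algorithms as a black box. A permutation group on $[s]$ acts on $\{0,1\}^s$ by permuting positions.

\begin{theorem}[Babai \cite{Bab16,Bab19}]\label{thm:babai}
There is a constant $\kappa\geq1$ such that, given generators of a permutation group $\mathfrak G$ on $[s]$, the following tasks can be performed deterministically in time $\exp(O(\log^\kappa s))$ times a polynomial in the input length.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item (String isomorphism). Given $u,v\in\{0,1\}^s$, find an element of $\mathfrak G$ mapping $u$ to $v$ if there is one, and find generators of the stabilizer of $u$ in $\mathfrak G$.
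\item (String canonization). Given $u\in\{0,1\}^s$, output a string in the $\mathfrak G$-orbit of $u$, the same one for all strings in that orbit.
\end{enumerate}
\end{theorem}

The next lemma is the classical method for bounded color classes \cite{Bab79,FHL80,BL83}, with Theorem~\ref{thm:babai} as its subroutine. We give the proof because we need the exponent of $n$ to be independent of the class size.

\begin{lemma}\label{lem:classes}
There is a canonical form for graphs with vertex colors in $[n]$ that is computed in time $n^{O(1)}\exp(O(\log^\kappa w))$ on graphs with at most $n$ vertices and at most $w$ vertices of each color.
\end{lemma}

\begin{proof}
Label the vertices in increasing order of color, breaking ties arbitrarily. Call the labeled graph $F_0$, and let $I_1,\dots,I_k$ be the intervals of labels occupied by the colors. Let $\mathfrak G_0=\prod_a\mathrm{Sym}(I_a)$, generated by adjacent transpositions. List the blocks $I_a\times I_{a'}$ lexicographically as $\Omega_1,\dots,\Omega_{k^2}$. Each block is invariant under $\mathfrak G_0$ and has size at most $w^2$.

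For $t=1,\dots,k^2$, compute the canonical form $u_t$ of the string $F_{t-1}|_{\Omega_t}$ under the group induced by $\mathfrak G_{t-1}$ on $\Omega_t$. Find an element of $\mathfrak G_{t-1}$ taking that string to $u_t$, and apply it to $F_{t-1}$ to obtain $F_t$. Then compute generators of the stabilizer $\mathfrak G_t$ of $u_t$ in $\mathfrak G_{t-1}$, using only $u_t$ and the generators of $\mathfrak G_{t-1}$. Each step calls Theorem~\ref{thm:babai} on at most $w^2$ points and takes preimages under the action on $\Omega_t$. Preimages, with generating sets of size $O(n^2)$, can be computed in deterministic polynomial time \cite{FHL80,Ser03}. This gives the time bound.

Now run the procedure on an isomorphic colored graph, obtaining graphs $F'_t$. We claim that after step $t$ the two runs have the same generators of $\mathfrak G_t$, and that $F'_t$ is in the $\mathfrak G_t$-orbit of $F_t$. This is clear for $t=0$. If it holds for $t-1$, both runs find the same $u_t$, and hence the same generators of $\mathfrak G_t$. An element of $\mathfrak G_{t-1}$ taking $F_t$ to $F'_t$ fixes $u_t$, so it lies in $\mathfrak G_t$. This proves the claim. Later steps do not change the string on $\Omega_t$, so the final group fixes the final graph. The two outputs therefore coincide.
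\end{proof}

Define the \emph{width} $w(G)$ as the largest size of the intersection of a class with a component of $D$. By Lemma~\ref{lem:classes}, there is an absolute constant $c_2\geq1$ such that Algorithm~\ref{alg:main} takes time at most
\begin{equation}\label{eq:time}
n^{c_2}\exp\big(c_2\log^\kappa w(G)\big).
\end{equation}

\begin{remark}\label{rem:test}
The width is an isomorphism invariant that can be computed in polynomial time. To compare $G$ with any $n$-vertex graph $H$, reject if $w(H)\neq w(G)$, and otherwise compare their canonical forms. The cost is again of the form \eqref{eq:time}.
\end{remark}

\subsection{Pre-Analysis of the Algorithm}

The width is controlled by the following theorem, which concerns color refinement alone.

\begin{theorem}[Structure]\label{thm:structure}
There is an absolute constant $c_3$ with the following property. Let $G$ be $\eps$-smoothed on $n\geq16$ vertices, and let $\lambda\geq\log n$. With probability at least $1-e^{-\lambda}$, every vertex lies in a class of size at most $(\lambda/\eps)^{c_3\log^2\lambda}$ or in a component of $D$ of size at most $(\lambda/\eps)^{c_3\log^2\lambda}$.
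\end{theorem}

It suffices to treat Example~\ref{eg:perturbed} with $p=\eps/n$. Indeed, let $G^0$ have independent edges with probabilities $(p_{xy}-p)/(1-2p)\in[0,1]$, and let $R\sim\mathbb G(n,p)$ be independent of it. Then $G^0\triangle R$ has the law of $G$, and we may condition on $G^0$. From now on,
\[
G=G^0\triangle R,\qquad G^0\text{ is fixed},\qquad R\sim\mathbb G(n,p),\qquad p=\eps/n.
\]
We use the parameters
\begin{equation}\label{eq:param1}
L=\lceil10\lambda\rceil,\quad M=\lceil\log_2(32L)\rceil,\quad q=2M+2,\quad \theta=\frac{\eps}{10q},\quad K=3\big\lceil8L\theta^{-q-q^2}\big\rceil,
\end{equation}
\begin{equation}\label{eq:param2}
\Delta=K+1,\quad r=\lceil4L/\eps\rceil,\quad B=rK,\quad b_0=(B+2)\Delta,\quad b=2B(\Delta+1)b_0 .
\end{equation}
Since $q=O(\log\lambda)$ and $b=O(r^2K^4)$, we have $b\leq(\lambda/\eps)^{c_3\log^2\lambda}$ for a suitable $c_3$. If $n\leq b$ there is nothing to prove, so we assume $n>b$ throughout the analysis. In particular,
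\begin{equation}\label{eq:room}
n\geq10B\qquad\text{and}\qquad n\geq200MK.
\end{equation}

\begin{definition}[Cells]\label{def:cell}
A vertex is \emph{heavy} if its class has more than $b_0$ vertices. For distinct vertices $z,z'$, the \emph{cell} $V(z,z')$ is the set of vertices $x$ such that $d(x,z)<d(x,z')$ and every geodesic from $z$ to $x$ consists of heavy vertices.
\end{definition}

There are three main lemmas. The first is used to prove the second, and the third is deterministic.

\begin{lemma}[Wide vector]\label{lem:wide}
Fix $X\subset[n]$ with $|X|\leq B$, and condition on any realization of the rows of $R$ indexed by $X$. Let $f\in\mathbb R^n$ be a fixed vector with at least $K$ nonzero coordinates outside $X$. Then $f$ is balanced with conditional probability at most $2\cdot2^{-L}$.
\end{lemma}

\begin{lemma}[Equivalent pair]\label{lem:pair}
With probability at least $1-5n^22^{-L}$,
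\begin{equation}\label{eq:pair}
|N(z)\triangle N(z')|\leq\Delta\quad\text{and}\quad|V(z,z')|\leq B\qquad\text{for all distinct }z\equiv z'.
\end{equation}
\end{lemma}

\begin{lemma}[Large class]\label{lem:large}
If \eqref{eq:pair} holds and $C$ is a class with $|C|>b$, then every component of $D$ that meets $C$ has at most $B$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Combine Lemmas~\ref{lem:pair} and~\ref{lem:large}, noting that $B\leq b$ and $5n^22^{-L}\leq5e^{2\lambda}2^{-10\lambda}\leq e^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness was shown above. Apply Theorem~\ref{thm:structure} with $\lambda=c_2\log^\kappa n$. Since $w(G)\leq n$, the exceptional event contributes at most $n^{c_2}$ to the expectation of \eqref{eq:time}. Outside this event,
\[
\log w(G)=O\big((\log\log n)^2\log(1/\eps)+(\log\log n)^3\big).
\]
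Substituting this into \eqref{eq:time} and using $(\log\log n)^{3\kappa}=O(\log n)$ gives \eqref{eq:main}.
\end{proof}

\section{Wide Vectors}

In this section we prove Lemma~\ref{lem:wide}. All probabilities are conditional on the given rows of $X$. The \emph{cyclic degree profile} of a vertex $x$ is the vector $\prof(x)\in\mathbb Z^q$ with coordinates
\[
\prof(x)_a=|\{y\in N(x):\deg(y)\bmod q=a\}|,\qquad 0\leq a<q.
\]
We call $\deg(y)\bmod q$ the \emph{residue} of $y$. By equitability, degrees and profiles are constant on classes. So a balanced vector $f$ satisfies
\begin{equation}\label{eq:histogram}
\sum_{x:\ \deg(x)\bmod q=0}f(x)\,\one\{\prof(x)=\alpha\}=0\qquad\text{for every }\alpha\in\mathbb Z^q.
\end{equation}
We will bound the probability of \eqref{eq:histogram}.

\subsection{First Round of Conditioning}

\begin{definition}[Sets]
Fix $S\subset\supp(f)\setminus X$ with $|S|=K$. Using \eqref{eq:room}, partition $[n]\setminus(X\cup S)$ into sets $Y$ and $Z$, each of size at least $n/3$. Partition $S$ into $m=K/3$ triples. In the $i$-th triple choose distinct vertices $x_i,x_i'$, and choose $\sigma_i\in\{0,1\}$, so that
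\[
Y_i=\{y\in Y:G^0_{x_iy}=G^0_{x_i'y}=\sigma_i\}
\]
has size at least $|Y|/6\geq n/18$.
\end{definition}

Such a choice exists, because for each $y$ two vertices of the triple agree on $y$, and there are six choices of a pair and a value. All these sets are deterministic. We call the entries of $R$ on $\{x_i,x_i'\}\times Y_i$ the \emph{$i$-th block}. Different blocks involve disjoint sets of vertex pairs.

An index $i$ is \emph{splittable} if $x_i$ and $x_i'$ each have exactly $M$ neighbors in $Y_i$ in the graph $R$, and these two sets of neighbors are disjoint. In that case, let $T_i$ be their union, and let $P_i\subset T_i$ be the set belonging to $x_i$.

\begin{definition}[Conditioning]
Let $\mathcal F$ be the $\sigma$-algebra generated by the set of splittable indices, the sets $T_i$ for splittable $i$, the entire $i$-th block for all other $i$, and all entries of $R$ that lie neither in a block nor between $S\cup Y$ and $Z$.
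\end{definition}

Go through $i=1,\dots,m$, and \emph{accept} $i$ if it is splittable and $T_i$ is disjoint from $T_k$ for every previously accepted $k$. The set of accepted indices is $\mathcal F$-measurable.

\begin{proposition}\label{prop:accepted}
The number of accepted indices stochastically dominates $\Bin(m,\theta^q)$.
\end{proposition}

\begin{proof}
Condition on the first $i-1$ blocks. At most $2M(m-1)$ vertices of $Y$ have been used by accepted indices. By \eqref{eq:room}, $|Y_i|-2Mm\geq n/20$. So we can choose $M$ unused neighbors for $x_i$, and then $M$ further ones for $x_i'$, from at least $n/20$ vertices each time. Using $\binom st\geq(s/t)^t$ and $(1-p)^n\geq1/4$, the conditional probability that $i$ is accepted is at least
\[
\Big(\frac{n}{20M}\Big)^{2M}p^{2M}(1-p)^{2n}\geq\frac1{16}\Big(\frac{\eps}{20M}\Big)^{2M}\geq\theta^{q}.\qedhere
\]
\end{proof}

\subsection{Second Round of Conditioning}

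\begin{definition}[Conditioning]
Let $\mathcal G$ be generated by $\mathcal F$ and the entries of $R$ between $S\cup Y$ and $Z$.
\end{definition}

Given $\mathcal G$, the only remaining randomness is in the sets $P_i$.

\begin{proposition}\label{prop:symmetry}
Given $\mathcal G$, the sets $P_i$ for splittable $i$ are independent, and $P_i$ is a uniform $M$-subset of $T_i$. The total contribution of the blocks to the degree of each vertex is $\mathcal F$-measurable. In particular, all degrees in $G$ are $\mathcal G$-measurable.
\end{proposition}

\begin{proof}
The blocks are independent of each other and of the other entries. All splittable configurations of a block contain exactly $2M$ flips, so they are equally likely. This gives the first statement. Whatever $P_i$ is, a splittable block changes the degree of each vertex of $T_i$ by $1-2\sigma_i$, and those of $x_i$ and $x_i'$ by $M(1-2\sigma_i)$. It changes no other degree.
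\end{proof}

\begin{definition}[Events]
An accepted index $i$ is \emph{good} if $x_i$ has residue $0$, $x_i'$ has residue $1$, and the $2M$ vertices of $T_i$, in increasing order, have residues $2,3,\dots,q-1$. Let $\Pi\in\mathcal G$ be the event that at least $L$ indices are good.
\end{definition}

The next proposition is where we need the bins to be cyclic, since we have no control over the degrees of $G^0$.

\begin{proposition}\label{prop:good}
We have $\PP(\Pi^c)\leq e^{-L}$.
\end{proposition}

\begin{proof}
Condition on $\mathcal F$. By Proposition~\ref{prop:symmetry}, the degree of a vertex $v\in S\cup Y$ is a known constant plus
\[
\sum_{u\in Z}(1-2G^0_{vu})R_{vu}.
\]
These sums are independent for different $v$. In each sum, at least $n/6$ of the coefficients have a common sign. For $0\leq t<q$, the probability that exactly $t$ of the corresponding pairs are flipped, and no other pair in the sum is, is at least
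\[
\frac14\Big(\frac{\eps}{6q}\Big)^{q}\geq\theta^q.
\]
As $t$ varies, the resulting degree runs through all residues. So $v$ has any prescribed residue with probability at least $\theta^q$.

The sets $\{x_i,x_i'\}\cup T_i$ for accepted $i$ are disjoint and have size $q$. Hence, given $\mathcal F$, accepted indices are good independently, each with probability at least $\theta^{q^2}$. By Proposition~\ref{prop:accepted}, the number of good indices dominates $\Bin(m,\theta^{q+q^2})$. This variable has mean at least $8L$ by \eqref{eq:param1}, so Theorem~\ref{thm:chernoff} gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:wide}}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
Fix a realization of $\mathcal G$ on which $\Pi$ holds, and let $I$ consist of the first $L$ good indices. Condition also on $P_i$ for all splittable $i\notin I$. The undetermined entries of $G$ are now those in $\{x_i,x_i'\}\times T_i$ for $i\in I$, and all degrees are known.

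Among the endpoints of these entries, only the vertices $x_i$ have residue $0$. Every other vertex of residue $0$ has a known neighborhood, and hence a known profile. For $i\in I$ and $0\leq a<q$, the number $\prof(x_i)_a$ is a known constant plus
\[
(1-2\sigma_i)\,|\{y\in P_i:\deg(y)\bmod q=a\}|.
\]
The vertices of $T_i$ have distinct residues, so $\prof(x_i)$ is an injective function of $P_i$. By Proposition~\ref{prop:symmetry}, the profiles $\prof(x_i)$ for $i\in I$ are independent, and each is uniform on a set of size $\binom{2M}{M}\geq2^M\geq32L$.

Thus \eqref{eq:histogram} says that $\sum_{i\in I}f(x_i)\one\{\prof(x_i)=\alpha\}=h(\alpha)$ for all $\alpha$, where $h$ is a known function. The weights $f(x_i)$ are nonzero, so this has probability at most $2^{-L}$ by the balls-into-bins estimate of Lemma~\ref{lem:balls}. Adding the bound of Proposition~\ref{prop:good} completes the proof.
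\end{proof}

\section{Equivalent Pairs}

In this section we prove Lemma~\ref{lem:pair}. The bound on neighborhoods follows at once from Lemma~\ref{lem:wide}. The bound on cells needs more work, because $D$ and the set of heavy vertices depend on all of $R$. We will cover a cell by an exploration that reads only a few rows of $R$ and never refers to the classes.

\subsection{Near Twins}

\begin{definition}[Events]
Let $\Gamma$ be the event that $|N(z)\triangle N(z')|\leq\Delta$ whenever $z\equiv z'$.
\end{definition}

\begin{proposition}\label{prop:Gamma}
We have $\PP(\Gamma^c)\leq2n^22^{-L}$.
\end{proposition}

\begin{proof}
Fix $z\neq z'$ and reveal their rows. This determines $f=G(e_z-e_{z'})$, whose support is $N(z)\triangle N(z')$. If the support has more than $\Delta=K+1$ elements, then at least $K$ of them lie outside $\{z,z'\}$. If $z\equiv z'$, then $f$ is balanced by Proposition~\ref{prop:basic}(1). Apply Lemma~\ref{lem:wide} and sum over the pairs.
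\end{proof}

\begin{lemma}\label{lem:sign}
On $\Gamma$, if $y$ is heavy and $|N(x)\triangle N(x')|\leq B\Delta$, then $\Gmaj_{xy}=\Gmaj_{x'y}$.
\end{lemma}

\begin{proof}
Otherwise the rows $x$ and $x'$ of $\Gmaj$ differ on the whole class of $y$. By Proposition~\ref{prop:basic}(3), each of them differs from the corresponding row of $G$ in at most $\Delta$ places. Hence $|N(x)\triangle N(x')|>b_0-2\Delta=B\Delta$, a contradiction.
\end{proof}

\subsection{The Exploration}

Fix distinct vertices $z,z'$. Given a set $X\subset[n]$, form an auxiliary graph on $X$ by joining $x$ and $x'$ when $|N(x)\triangle N(x')|\leq\Delta$. We call its connected components the \emph{clusters} of $X$. They are determined by the rows of $R$ indexed by $X$.

\begin{definition}[Exploration]
We construct subspaces $\mathcal U_0\subset\mathcal U_1\subset\cdots$ of $\mathbb R^n$, starting from $\mathcal U_0=\mathrm{span}\{e_z-e_{z'}\}$. Let $X_j$ be the union of the supports of the vectors in $\mathcal U_j$, and let $W_j=X_j\setminus X_{j-1}$, where $X_{-1}=\emptyset$. At step $j$, stop if
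\[
W_j=\emptyset,\qquad\text{or}\qquad|W_j|\geq K,\qquad\text{or}\qquad j=r.
\]
Otherwise reveal the rows of the vertices in $W_j$, and put
\[
\mathcal U_{j+1}=\mathcal U_j+\mathrm{span}\{G(\one_Qf):f\in\mathcal U_j,\ Q\text{ is a cluster of }X_j\}.
\]
Let $\tau$ be the step at which the exploration stops.
\end{definition}

Let $\mathcal H_j$ be the $\sigma$-algebra generated by the information revealed before step $j$. For $j\leq\tau$, this information consists of the rows of $X_{j-1}$, and it determines $\mathcal U_j$ and $X_j$. The rows to be revealed are always chosen using only earlier revealed values. So given $\mathcal H_j$, the entries of $R$ with both endpoints outside $X_{j-1}$ are still independent Bernoulli$(p)$ variables. The stopping rule gives
\begin{equation}\label{eq:size}
|X_j|\leq(j+1)K\leq B\qquad\text{for }j<\tau.
\end{equation}
A real vector space is not a finite union of proper subspaces. So for each $j\leq\tau$ we can choose, as a function of $\mathcal U_j$, a vector $f_j\in\mathcal U_j$ whose support is all of $X_j$.

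\begin{definition}[Events]
Let $\Xi=\Gamma\cap\{z\equiv z'\}$.
\end{definition}

We never condition on $\Xi$. We only use its deterministic consequences, starting with the following one.

\begin{lemma}\label{lem:balanced}
On $\Xi$, for every $j\leq\tau$, all vectors of $\mathcal U_j$ are balanced and all vertices of $X_j$ are within distance $j$ of $\{z,z'\}$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Suppose that it holds for some $j<\tau$. On $\Gamma$, the intersection of a class with $X_j$ lies in a single cluster. Therefore $\one_Qf$ is balanced for every $f\in\mathcal U_j$ and every cluster $Q$. By Proposition~\ref{prop:basic}(1), the vector $G(\one_Qf)$ is balanced and equals $\Gdis(\one_Qf)$. The latter is supported within distance $1$ of $X_j$.
\end{proof}

\subsection{Covering the Cell}

The matrix $\Gdis$ has entries of both signs, so the contributions of different walks could cancel. We split vectors into clusters in order to prevent this.

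\begin{lemma}\label{lem:cover}
On $\Xi\cap\{W_\tau=\emptyset\}$, we have $|V(z,z')|\leq B$.
\end{lemma}

\begin{proof}
Write $V=V(z,z')$. If $x\in V$ and $y$ lies on a geodesic from $z$ to $x$, then $y\in V$. Indeed,
\[
d(y,z')\geq d(x,z')-d(x,y)>d(x,z)-d(x,y)=d(y,z),
\]
and every geodesic from $z$ to $y$ extends to one from $z$ to $x$.

We prove by induction on $j\leq\tau$ that every $x\in V$ with $d(x,z)=j$ lies in $X_j$. The case $j=0$ is clear. For $j\geq1$, fix a geodesic $z=v_0,v_1,\dots,v_j=x$. For $i<j$ we have $v_i\in X_i$ by induction; let $Q_i$ be the cluster of $X_i$ containing $v_i$. Define
\[
g_0=e_z-e_{z'},\qquad g_{i+1}=G(\one_{Q_i}g_i)\quad(0\leq i<j).
\]
Then $g_i\in\mathcal U_i$. As in the proof of Lemma~\ref{lem:balanced}, we may replace $G$ by $\Gdis$ in this recursion. Writing $y_j=x$, we obtain
\begin{equation}\label{eq:walks}
g_j(x)=\sum_{y_0\in Q_0,\dots,y_{j-1}\in Q_{j-1}}g_0(y_0)\prod_{i=0}^{j-1}\Gdis_{y_iy_{i+1}}.
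\end{equation}

In a nonzero term, $y_0\in\{z,z'\}$, and consecutive vertices are equal or adjacent in $D$. Since $d(x,z)=j<d(x,z')$, the sequence $y_0,\dots,y_j$ must be a geodesic from $z$ to $x$. In particular, all the vertices $y_i$ and $v_i$ are heavy. For $i<j$, the vertices $y_i$ and $v_i$ lie in a common cluster, which has at most $B$ vertices by \eqref{eq:size}. Hence $|N(y_i)\triangle N(v_i)|\leq B\Delta$, and this also holds trivially for $i=j$. Two applications of Lemma~\ref{lem:sign}, together with the symmetry of $\Gmaj$, give
\[
\Gmaj_{y_iy_{i+1}}=\Gmaj_{v_iy_{i+1}}=\Gmaj_{v_iv_{i+1}}.
\]
On an edge of $D$ we have $\Gdis=1-2\Gmaj$. So every nonzero term of \eqref{eq:walks} equals the term with $y_i=v_i$ for all $i$, which is $\pm1$. Thus $g_j(x)\neq0$ and $x\in X_j$, completing the induction.

Suppose that some $x\in V$ has $d(x,z)=\tau$. Then $x\in X_\tau$, while $x\notin X_{\tau-1}$ by Lemma~\ref{lem:balanced}. This contradicts $W_\tau=\emptyset$. By the first paragraph, $V$ has no vertex at a greater distance either. Hence $V\subset X_{\tau-1}$, and \eqref{eq:size} applies.
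\end{proof}

\subsection{Extinction of the Exploration}

\begin{lemma}\label{lem:extinction}
We have $\PP[\Xi\cap\{W_\tau\neq\emptyset\}]\leq3\cdot2^{-L}$.
\end{lemma}

\begin{proof}
If $W_\tau\neq\emptyset$, then $|W_\tau|\geq K$ or $\tau=r$.

The event $\{\tau=j,\ |W_j|\geq K\}$ is $\mathcal H_j$-measurable. On this event, Lemma~\ref{lem:wide} applies with $X=X_{j-1}$ and $f=f_j$. On $\Xi$ the vector $f_j$ is balanced, by Lemma~\ref{lem:balanced}. Summing over the disjoint events indexed by $j$ gives
\[
\PP[\Xi\cap\{|W_\tau|\geq K\}]\leq2\cdot2^{-L}.
\]

For $0\leq j<r$, let $\Lambda_j$ be the event that $\tau>j$ and $\sum_xf_j(x)\deg(x)=0$. It is $\mathcal H_{j+1}$-measurable. Since degrees are constant on classes, $\Xi\cap\{\tau=r\}$ is contained in $\Lambda_0\cap\dots\cap\Lambda_{r-1}$. We claim that
\begin{equation}\label{eq:thin}
\PP[\Lambda_j\mid\mathcal H_j]\leq1-\eps/4.
\end{equation}
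We may assume $\tau>j$. Choose $y\in W_j$, and condition further on all entries of $R$ except those between $y$ and $[n]\setminus X_j$. There are $k\geq n/2$ such entries, and none of them has been revealed. Among the vertices of $X_j$, they affect only the degree of $y$. Since $f_j(y)\neq0$, the event $\Lambda_j$ permits at most one value of $\deg(y)$, and hence at most one parity for the number of flips among these $k$ entries. That number is odd with probability
\[
\frac{1-(1-2p)^k}{2}\in\Big[\frac{1-e^{-\eps}}2,\frac12\Big]\subset\Big[\frac\eps4,\frac12\Big].
\]
This proves \eqref{eq:thin}. Consequently $\PP[\Xi\cap\{\tau=r\}]\leq(1-\eps/4)^r\leq e^{-L}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Fix an ordered pair of distinct vertices $z,z'$. By Lemmas~\ref{lem:cover} and~\ref{lem:extinction},
\[
\PP\big[\Gamma\cap\{z\equiv z'\}\cap\{|V(z,z')|>B\}\big]\leq3\cdot2^{-L}.
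\]
Sum over the pairs and add the bound of Proposition~\ref{prop:Gamma}.
\end{proof}

\section{Large Classes}

In this section we prove Lemma~\ref{lem:large}. Assume \eqref{eq:pair}, so that $D$ has maximum degree at most $\Delta$ by Proposition~\ref{prop:basic}(3). Put $B'=2B(\Delta+1)$, and fix a class $C$ with $|C|>b=B'b_0$. For a vertex $x$, write
\[
C_j(x)=\{u\in C:d(u,x)\leq j\}.
\]

\begin{proposition}\label{prop:heavy}
If $|C_j(x)|\leq B'$ for all $x\in[n]$, then every vertex within distance $j$ of $C$ is heavy.
\end{proposition}

\begin{proof}
Let $C'$ be the class of such a vertex. By Proposition~\ref{prop:basic}(2), the sets $C_j(x)$ for $x\in C'$ cover $C$. Thus $|C'|\geq|C|/B'>b_0$.
\end{proof}

\begin{lemma}\label{lem:spread}
Every component of $D$ contains at most $2B$ vertices of $C$.
\end{lemma}

\begin{proof}
Suppose not. Let $j$ be the least integer for which some vertex $z$ has $|C_j(z)|>2B$. Then $j\geq1$. For each $x$, the set $C_j(x)$ is the union of the sets $C_{j-1}(y)$ with $d(x,y)\leq1$, so $|C_j(x)|\leq B'$. By Proposition~\ref{prop:heavy}, every path of length at most $j$ with an endpoint in $C$ consists of heavy vertices. In particular, the class $C'$ of $z$ has more than $b_0\geq4B$ vertices.

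For $z'\in C'\setminus\{z\}$, Definition~\ref{def:cell} now gives $C_j(z)\setminus C_j(z')\subset V(z,z')$. By \eqref{eq:pair}, it follows that for every $z'\in C'$,
\[
|C_j(z)\cap C_j(z')|\geq|C_j(z)|-B\geq\tfrac12|C_j(z)|.
\]
Summing over $z'$ and averaging over $C_j(z)$, we find a vertex $u\in C$ that is within distance $j$ of at least $|C'|/2$ vertices of $C'$.

On the other hand, at most $B'|C'|$ pairs in $C\times C'$ are at distance at most $j$, and $|C|\geq4B'$. So some $u'\in C$ is within distance $j$ of at most $|C'|/4$ vertices of $C'$. Then $u\neq u'$, and at least $|C'|/4>B$ vertices $x$ satisfy $d(x,u)\leq j<d(x,u')$. All of them belong to $V(u,u')$, which contradicts \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
By Lemma~\ref{lem:spread}, Proposition~\ref{prop:heavy} applies for every $j$. So every component that meets $C$ consists of heavy vertices. Let $u\in C$. Since $|C|>2B$, some $u'\in C$ lies in another component. Then $V(u,u')$ is the whole component of $u$, and it has at most $B$ vertices by \eqref{eq:pair}.
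\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKM25} M.~Anastos, M.~Kwan and B.~Moore. Smoothed analysis for graph isomorphism. In \emph{STOC}, 2025. arXiv:2410.06095.
\bibitem{Bab79} L.~Babai. Monte Carlo algorithms in graph isomorphism testing. Technical Report D.M.S. 79-10, Universit\'e de Montr\'eal, 1979.
\bibitem{Bab16} L.~Babai. Graph isomorphism in quasipolynomial time. In \emph{STOC}, pages 684--697, 2016. arXiv:1512.03547.
\bibitem{Bab19} L.~Babai. Canonical form for graphs in quasipolynomial time: preliminary report. In \emph{STOC}, 2019.
\bibitem{BES80} L.~Babai, P.~Erd\H{o}s and S.~M.~Selkow. Random graph isomorphism. \emph{SIAM J. Comput.}, 9, 1980.
\bibitem{BK79} L.~Babai and L.~Ku\v{c}era. Canonical labelling of graphs in linear average time. In \emph{FOCS}, 1979.
\bibitem{BL83} L.~Babai and E.~M.~Luks. Canonical labeling of graphs. In \emph{STOC}, 1983.
\bibitem{BBG17} C.~Berkholz, P.~Bonsma and M.~Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. \emph{Theory Comput. Syst.}, 60, 2017.
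\bibitem{Bol82} B.~Bollob\'as. Distinguishing vertices of random graphs. \emph{Ann. Discrete Math.}, 13, 1982.
\bibitem{CP08} T.~Czajka and G.~Pandurangan. Improved random graph isomorphism. \emph{J. Discrete Algorithms}, 6, 2008.
\bibitem{DFW23} J.~Ding, Y.~Fei and Y.~Wang. Efficiently matching random inhomogeneous graphs via degree profiles. arXiv:2310.10441, 2023.
\bibitem{DMWX21} J.~Ding, Z.~Ma, Y.~Wu and J.~Xu. Efficient random graph matching via degree profiles. \emph{Probab. Theory Related Fields}, 179, 2021.
\bibitem{FHL80} M.~Furst, J.~Hopcroft and E.~M.~Luks. Polynomial-time algorithms for permutation groups. In \emph{FOCS}, 1980.
\bibitem{GHOLR16} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, D.~Lokshtanov and M.~S.~Ramanujan. A new perspective on FO model checking of dense graph classes. In \emph{LICS}, 2016.
\bibitem{GRS25} J.~Gaudio, M.~Z.~R\'acz and A.~Sridhar. Average-case and smoothed analysis of graph isomorphism. \emph{Ann. Appl. Probab.}, 35(2):1373--1406, 2025.
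\bibitem{HJ26} M.~Hajiaghayi and M.~JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399, 2026.
\bibitem{HBD17} H.~A.~Helfgott, J.~Bajpai and D.~Dona. Graph isomorphisms in quasi-polynomial time. arXiv:1710.04574, 2017.
\bibitem{IMMPTZ26} M.~Isaev, T.~Makai, B.~McKay, P.~Pra{\l}at, J.~Tan and M.~Zhukovskii. Canonical labelling of random regular graphs. arXiv:2602.17567, 2026.
\bibitem{JLR00} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{LM17} N.~Linial and J.~Mosheiff. On the rigidity of sparse random graphs. \emph{J. Graph Theory}, 85(2):466--480, 2017.
\bibitem{Ser03} \'A.~Seress. \emph{Permutation Group Algorithms}. Cambridge University Press, 2003.
\bibitem{ST03} D.~A.~Spielman and S.-H.~Teng. Smoothed analysis: motivation and discrete models. In \emph{WADS}, 2003.
\bibitem{ST04} D.~A.~Spielman and S.-H.~Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM}, 51, 2004.
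\bibitem{VZ25} O.~Verbitsky and M.~Zhukovskii. Canonical labeling of sparse random graphs. In \emph{STACS}, pages 75:1--75:20, 2025.
\end{thebibliography}

\appendix

\section{Probabilistic Inequalities}

\begin{theorem}[Chernoff bound, {\cite[Theorem 2.1]{JLR00}}]\label{thm:chernoff}
A binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{theorem}

\begin{lemma}[Weighted balls into bins]\label{lem:balls}
Let $\xi_1,\dots,\xi_L$ be independent random elements of a countable set $\Omega$, each taking any given value with probability at most $1/(32L)$. Let $a_1,\dots,a_L$ be nonzero real numbers, and let $h:\Omega\to\mathbb R$. Then
\[
\PP\Big[\sum_{i=1}^La_i\one\{\xi_i=\alpha\}=h(\alpha)\text{ for all }\alpha\in\Omega\Big]\leq2^{-L}.
\]
\end{lemma}

\begin{proof}
The event is empty unless $|\supp(h)|\leq L$, so assume this. Call $i$ a \emph{repeat} if $\xi_i\in\supp(h)\cup\{\xi_1,\dots,\xi_{i-1}\}$. Given the earlier balls, this has probability at most $2L/(32L)=1/16$. On the event in question, no bin outside $\supp(h)$ contains exactly one ball, so at least $L/2$ indices are repeats. A union bound over the sets of $\lceil L/2\rceil$ indices bounds the probability by $2^L16^{-L/2}=2^{-L}$.
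\end{proof}

\section{Limits of Improvement}

This appendix proves two statements made in the introduction. The first is a variant of the padding argument sketched in \cite{AKM25}.

\begin{proposition}\label{prop:padding}
Suppose that an algorithm computes a canonical form of every graph, and takes expected time at most $T$ on every $\eps$-smoothed graph with $n$ vertices. Let $s\leq\min\{n,1/(2\eps)\}$. Then isomorphism of arbitrary $s$-vertex graphs can be decided without error in expected time $4T+n^{O(1)}$.
\end{proposition}

\begin{proof}
Given $H_1$ and $H_2$, put $p=1/(2sn)\geq\eps/n$ and sample $R'\sim\mathbb G(n-s,p)$. Compare the canonical forms of the disjoint unions $H_1\sqcup R'$ and $H_2\sqcup R'$. They agree exactly when $H_1\cong H_2$.

Let $G^0$ consist of $H_i$ and $n-s$ isolated vertices. Then $H_i\sqcup R'$ has the law of $G^0\triangle\mathbb G(n,p)$ conditioned on no flip touching $H_i$. That event has probability at least $1-snp=1/2$. So each of the two runs takes expected time at most $2T$.
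\end{proof}

The second statement shows that the alternative of a small class cannot be removed from Theorem~\ref{thm:structure}, even if color refinement is replaced by a stronger invariant. Note that the disparity graph can be defined for any equitable partition.

\begin{proposition}\label{prop:giant}
There are a constant $\eps_0>0$ and graphs $G^0$ on $n$ vertices, for infinitely many $n$, with the following property. If $p\leq\eps_0/n$, then with probability $1-o(1)$ every equitable partition of $G=G^0\triangle\mathbb G(n,p)$ into unions of $\mathrm{Aut}(G)$-orbits has a disparity graph with a component of size at least $n/11$.
\end{proposition}

\begin{proof}
Let $F$ be a cubic expander on $s$ vertices, so that every set $U$ of at most $s/2$ vertices sends at least $\eta|U|$ edges to its complement, for an absolute constant $\eta>0$. Form $G^0$ by taking three copies $v^1,v^2,v^3$ of each vertex $v$ of $F$. For each edge $uv$ of $F$ and each $a,a'\in\{1,2,3\}$, add a new vertex adjacent to $u^a$ and $v^{a'}$. Then $n=33s/2$.

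Call $v$ \emph{spoiled} if a flip touches one of its copies or one of their neighbors in $G^0$. With probability $1-o(1)$ there are at most $\eps_0n$ flips. Each flip spoils at most four vertices, so the number $t$ of spoiled vertices is at most $66\eps_0s$. If all components of the unspoiled part of $F$ had at most $s/2$ vertices, expansion would give $\eta(s-t)\leq3t$. This is false for small $\eps_0$. So the unspoiled part has a component $U$ with $|U|>s/2$.

If $v$ is unspoiled, every permutation of its copies extends to an automorphism of $G^0$ that moves only these copies and their neighbors. No flip touches these vertices, so it is also an automorphism of $G$. Hence the three copies lie in one part of the partition.

Now consider an edge $uv$ inside $U$, and the vertex adjacent to $u^a$ and $v^{a'}$. These are its only neighbors in $G$, so it is adjacent to at most a third of any part. Both of its edges therefore belong to the disparity graph. Thus the copies of the vertices of $U$ lie in one component, which has at least $3|U|>n/11$ vertices.
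\end{proof}

\end{document}
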